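\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\spt}{spt}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\kb}{\bar k}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The Amrein--Berthier principle for superquadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the flow $u(t)=e^{-itH}u(0)$ of
\begin{equation*}
  H=-\Delta+V+W
\end{equation*}
on $L^2(\R^n)$. Here $V$ grows faster than $|x|^2$ and is radial if $n\ge2$, while $W$ is bounded and vanishes at infinity. We prove that the two--time inequality
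\begin{equation*}
  \|u(t)\|_{L^2}\lesssim \|u(0)\|_{L^2(E^c)}+\|u(T)\|_{L^2(F^c)}
\end{equation*}
holds for all compact sets $E,F$ if and only if the classical period $\tau(\lambda)$ at energy $\lambda$ satisfies $\liminf_{\lambda\to\infty}\lambda|\tau'(\lambda)|/\tau(\lambda)>0$. Thus it holds at every time for $V=|x|^p$, $p>2$, and at no time for $V=|x|^2\log(2+|x|)$. The localized propagator is never compact, and we compute its essential norm exactly. For sets of finite measure the inequality fails for every such potential and every $T$. An application to impulse control is included.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A nonzero function and its Fourier transform cannot both be supported on sets of finite measure \cite{Benedicks}. The stable form of this fact is the \emph{Amrein--Berthier inequality} \cite{AB}
\begin{equation*}
  \|f\|_{L^2}\lesssim_{E,F}\|f\|_{L^2(E^c)}+\|\widehat f\|_{L^2(F^c)},
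  \qquad |E|,|F|<\infty,
\end{equation*}
whose constant was estimated in \cite{Nazarov}, \cite{Jaming}. Up to a dilation and two unimodular factors, the free Schr\"odinger propagator is a Fourier transform. Hence the inequality is equivalent to the \emph{dynamical} statement
\begin{equation}\label{eq:AB}
  \|u(t)\|_{L^2}\le C\big(\|u(0)\|_{L^2(E^c)}+\|u(T)\|_{L^2(F^c)}\big),
  \qquad u(t)=e^{-itH}u(0),
\end{equation}
for $H=-\Delta$ and $T>0$; see \cite{WWZ}. It is natural to ask for which Hamiltonians \eqref{eq:AB} remains true. The parallel question for Hardy's theorem was studied in \cite{EKPV}.

Decaying potentials were considered in \cite{HS}, for balls and sufficiently large times. For the harmonic oscillator, \eqref{eq:AB} holds except at the times when the flow refocuses \cite{HWW}. The closest result to ours is due to D'Ancona and Fiorletta \cite{DF}. They proved \eqref{eq:AB}, for all compact sets and all $T>0$, when the electric potential is strictly subquadratic and the magnetic potential is strictly sublinear. Under symmetry assumptions they also treated sets of finite measure. Their proof starts from the compactness of $\one{F}e^{-iTH}\one{E}$, which is a consequence of the smoothing effect.

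Beyond quadratic growth this effect disappears. A particle of high energy returns to the origin arbitrarily many times before time $T$. Yajima \cite{Yajima} showed that in dimension one the fundamental solution is then nowhere $C^1$; see \cite{KNT} for radial potentials. Observability on time \emph{intervals} was characterized for $-\partial_x^2+x^{2m}$ in \cite{HWW}. We are not aware of a two--time inequality for any superquadratic potential, including the quartic oscillator.

In this paper we give a necessary and sufficient condition for \eqref{eq:AB} in the superquadratic regime. We say that a locally bounded function $V:[0,\infty)\to\R$ is a \emph{superquadratic profile} if, for $r$ larger than some $r_1$, it is smooth and positive and
\begin{equation}\label{eq:profile}
  \frac{V(r)}{r^2}\ \text{is nondecreasing and tends to }+\infty,
  \qquad |V^{(j)}(r)|\le C_jr^{-j}V(r)\quad\forall j\ge1 .
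\end{equation}

\bigskip
\textbf{Assumption (S)}.
$W\in L^\infty(\R^n;\R)$ and $\|W\|_{L^\infty(|x|>R)}\to0$ as $R\to\infty$.
If $n\ge2$, then $H=-\Delta+V(|x|)+W(x)$ with $V$ a superquadratic profile.
If $n=1$, then $H=-\partial_x^2+V(x)+W(x)$, where $r\mapsto V(r)$ and $r\mapsto V(-r)$ are superquadratic profiles.

\bigskip
No symmetry is required of $W$, nor of $V$ when $n=1$. The operator $H$ is essentially selfadjoint on $C_c^\infty$ and has compact resolvent. For large $\lambda$ we set
\begin{equation}\label{eq:twist}
  \tau(\lambda)=\int_{\{V<\lambda\}}\frac{dr}{\sqrt{\lambda-V(r)}},
  \qquad
  \kappa(\lambda)=-\frac{2\lambda\tau'(\lambda)}{\tau(\lambda)},
  \qquad
  \kappa_*=\liminf_{\lambda\to\infty}|\kappa(\lambda)| ,
\end{equation}
where $r$ runs over $(0,\infty)$ if $n\ge2$ and over $\R$ if $n=1$. Thus $\tau$ is the period of the classical motion (of the radial motion through the origin, if $n\ge2$), and the \emph{twist} $\kappa$ measures how far this motion is from being isochronous. We write $B_R=\{|x|\le R\}$.

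\begin{theorem}[Amrein--Berthier inequality]\label{the:AB}
  Let $n\ge1$, let $H$ satisfy \textbf{(S)} and let $T>0$. The following are equivalent.
  \begin{enumerate}[label=(\roman*)]
    \item For all compact $E,F\subset\R^n$ there exists $C$ such that every solution satisfies \eqref{eq:AB}.
    \item There exist $R,C>0$ such that every solution satisfies \eqref{eq:AB} with $E=F=B_R$.
    \item $\kappa_*>0$.
  \end{enumerate}
\end{theorem}

\begin{remark}[Examples]\label{rem:examples}
  Condition (iii) involves neither $T$ nor $W$. If $rV'(r)/V(r)\to p$, then $\kappa_*=1-2/p$ (Example \ref{ex:regular}). In particular:
  \begin{enumerate}
    \item The inequality holds at all times for $V=|x|^p$, $p>2$, in every dimension. It also holds for every confining polynomial of degree at least four on the line.
    \item It fails at all times for $V=|x|^2\log(2+|x|)$.
    \item Together with \cite{DF}, this shows that $p=2$ is the only exponent $p>0$ for which the potential $\langle x\rangle^p$ violates (i) at some time.
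  \end{enumerate}
  The size of $V$ does not decide the question: there are potentials $V\simeq|x|^4$ with $\kappa_*=0$ (Example \ref{ex:osc}).
\end{remark}

Theorem \ref{the:AB} rests on an exact formula which replaces compactness. For $0<c<\infty$ let $\gamma(c)$ be the norm on $L^2(-1,1)$ of the integral operator with kernel $(c/2\pi)^{1/2}e^{-icxy}$, and let $\gamma(\infty)=1$. Then $\gamma(c)^2$ is the first prolate spheroidal eigenvalue \cite{SP}. The function $\gamma$ is continuous and increasing on $(0,\infty]$, and $0<\gamma(c)<1$ for finite $c$. The explicit kernel of the free propagator on the line gives, for intervals $I,I'$ of lengths $2R,2R'$ in arbitrary position,
\begin{equation}\label{eq:free}
  \|\one{I'}e^{it\partial_x^2}\one{I}\|_{L^2(\R)\to L^2(\R)}
  =\gamma\Big(\frac{RR'}{2|t|}\Big),\qquad t\ne0 .
\end{equation}
We denote by $\|\cdot\|_{\ess}$ the distance from the compact operators.

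\begin{theorem}[Essential norm]\label{the:ess}
  Let $n\ge1$ and let $H$ satisfy \textbf{(S)}. For all $T,R,R'>0$,
  \begin{equation}\label{eq:ess}
    \big\|\one{B_{R'}}e^{-iTH}\one{B_R}\big\|_{\ess}
    =\gamma\Big(\frac{RR'}{2\kappa_*T}\Big).
  \end{equation}
\end{theorem}

Hence the localized propagator is never compact. At high energy it has the norm of the \emph{one dimensional} free propagator at the effective time $\kappa_*T$, whatever the dimension. The reason is that a wave packet can return to $B_{R'}$ at time $T$, but its components have different periods, so that it returns stretched. This dephasing is familiar from the theory of quantum revivals \cite{AP}.

\begin{remark}
  Let $\kappa_*>0$ and $c=RR'/(2\kappa_*T)$. By \eqref{eq:ess}, the constant in \eqref{eq:AB} for $E=B_R$, $F=B_{R'}$ is at least $(1-\gamma(c)^2)^{-1/2}$. This is comparable to $c^{-1/4}e^{c}$ for large $c$, by \cite{Fuchs}.
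\end{remark}

For the Fourier transform, compact sets and sets of finite measure behave alike. For superquadratic potentials they do not.

\begin{theorem}[Failure on sets of finite measure]\label{the:fail}
  Let $n\ge1$, let $H$ satisfy \textbf{(S)} and let $T,\epsilon>0$. There exist a closed set $E$ with $|E|<\epsilon$ and functions $f_j$ supported in $E$ such that
  \begin{equation*}
    \|f_j\|_{L^2}=1,\qquad \|e^{-iTH}f_j\|_{L^2(E^c)}\to0 .
  \end{equation*}
  In particular \eqref{eq:AB} is false with $F=E$.
\end{theorem}

By duality, Theorem \ref{the:AB} solves the problem of steering the equation with two impulses; see \cite{WWZ} for the free case.

\begin{corollary}[Impulse control]\label{cor:control}
  Let $H$ satisfy \textbf{(S)} and let $T>0$. Then $\kappa_*>0$ if and only if, for all compact $E,F$ and all $u_0,u_T\in L^2$, there exist $h_0\in L^2(E^c)$ and $h_1\in L^2(F^c)$ such that
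  $e^{-iTH}(u_0+h_0)+h_1=u_T$.
\end{corollary}

\begin{remark}[Limits of the method]
  For $n\ge2$ we need the leading part of the potential to be radial, or separable as in Example \ref{ex:sep}. General superquadratic potentials, whose classical flow may be chaotic, are not covered. Nor do we address the conjecture, recalled in \cite{Jaming} and \cite{DF}, on the optimal constant for the free flow.
\end{remark}

Theorem \ref{the:ess} is proved for $n\ge2$ in Section \ref{sec:ess}, and the other results are deduced in Section \ref{sec:proofs}. Section \ref{sec:line} treats $n=1$ and contains the examples.

\section{The essential norm of the localized propagator}\label{sec:ess}

We write $\|\cdot\|$ for $L^2$ norms and operator norms, and we normalize the Fourier transform to be unitary.

\subsection{Reduction to a model operator}

Fix $B\ge1$ and $r_0\ge\max(4B,r_1,R,R')$. Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,r_0]$ and $\chi=1$ on $[r_0+1,\infty)$. We set
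\begin{equation*}
  V_0=\chi(|x|)V\ge0,\qquad H_0=-\Delta+V_0,\qquad U=e^{-iTH},\qquad U_0=e^{-iTH_0}.
\end{equation*}
The next two lemmas hold for all $n\ge1$.

\begin{lemma}\label{lem:band}
  Let $f\in L^2$ be supported in $B_R$, and let
  $\mathbf F(k)=k^{(n-1)/2}\widehat f(k\,\cdot)\in L^2(S^{n-1})$. Then
  $\|\mathbf F\|_{L^2(0,\infty)}=\|f\|$ and
  \begin{equation*}
    \|\partial_k^j\mathbf F\|_{L^2(\Lambda,\infty)}\le(R^j+C_{j,R}\Lambda^{-1})\|f\|,
    \qquad j\ge1,\ \Lambda\ge1 .
  \end{equation*}
\end{lemma}

\begin{proof}
  By Cauchy--Schwarz,
  $|\partial_k^j\widehat f(k\omega)|^2\le\sum_{|\alpha|=j}\frac{j!}{\alpha!}|\partial^\alpha\widehat f(k\omega)|^2$.
  The integral of the right side over $\R^n$ is $\||x|^jf\|^2\le R^{2j}\|f\|^2$. Leibniz' rule concludes the proof.
\end{proof}

The following is a soft form of local smoothing; compare \cite{YZ}.

\begin{lemma}\label{lem:compact}
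  The operator $U-U_0$ is compact.
\end{lemma}

\begin{proof}
  Let $\Pi_j=\one{[j,j+1)}(H_0)$. We first show that
  \begin{equation}\label{eq:cluster}
    \|\one{B_\rho}\Pi_j\|\to0\quad\text{as }j\to\infty,\quad\text{for every }\rho>0.
  \end{equation}
  Let $u=\Pi_ju$ be a unit vector, so that $\|\nabla u\|^2\le j+1$. Put $w=\theta(x/L)u$, where $\theta\in C_c^\infty$, $0\le\theta\le1$, $\theta=1$ on $B_1$ and $L\ge\rho$. Then $\|(\Delta+j)w\|\le C_L+C\sqrt j/L$. Hence, for $0<\eta<1$, the part of $\widehat w$ outside the shell $||\xi|-\sqrt j|\le\eta$ has norm at most $C_L/(\eta\sqrt j)+C/(\eta L)$.

  By Lemma \ref{lem:band} and Sobolev embedding in $k$, a function $g$ supported in $B_\rho$ has $\|\widehat g\|_{L^2(\text{shell})}\le C_\rho\sqrt\eta\|g\|$. By duality,
  \begin{equation*}
    \|u\|_{L^2(B_\rho)}\le C_\rho\sqrt\eta+\frac{C}{\eta L}+\frac{C_L}{\eta\sqrt j}.
  \end{equation*}
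  Letting $j\to\infty$, $L\to\infty$ and $\eta\to0$, in this order, we get \eqref{eq:cluster}.

  Next we expand
  $e^{-itH_0}\Pi_j=e^{-itj}\sum_{q\ge0}\frac{(-it)^q}{q!}(H_0-j)^q\Pi_j$
  and use Parseval's identity in $t$ for each $q$. This gives, for $f$ in the range of $\sum_{j\ge J}\Pi_j$,
  \begin{equation*}
    \|\one{B_\rho}e^{-itH_0}f\|_{L^2([0,T]\times\R^n)}\le C_T\sup_{j\ge J}\|\one{B_\rho}\Pi_j\|\,\|f\| .
  \end{equation*}
  The function $W_0=H-H_0$ is bounded and vanishes at infinity. For the same $f$, Duhamel's formula gives
  \begin{equation*}
    \|(U-U_0)f\|\le\Big(T\|W_0\|_{L^\infty(B_\rho^c)}+C_T\|W_0\|_{L^\infty}\sup_{j\ge J}\|\one{B_\rho}\Pi_j\|\Big)\|f\| .
  \end{equation*}
  The factor in parentheses can be made arbitrarily small, and $\sum_{j<J}\Pi_j$ has finite rank.
\end{proof}

Replacing $V$ with $V_0$ changes $\tau$ by $O(\lambda^{-3/2})$ and $\tau'$ by $O(\lambda^{-5/2})$. Since $\tau\gtrsim\lambda^{-1/2}$ and $\kappa$ is bounded (see \eqref{eq:kappa} below), the number $\kappa_*$ is unchanged. From now on $\tau$ and $\kappa$ refer to $V_0$.

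\subsection{Eigenvalues and eigenfunctions}

In the rest of this section $n\ge2$. Let $Y_\alpha$ be an orthonormal basis of spherical harmonics, of degrees $\ell_\alpha$, and write $f=\sum_\alpha r^{-(n-1)/2}f_\alpha(r)Y_\alpha$. On $f_\alpha$ the operator $H_0$ acts as
\begin{equation*}
  h_\nu=-\partial_r^2+\frac{\nu^2-1/4}{r^2}+V_0(r),\qquad \nu=\nu_\alpha=\ell_\alpha+\frac n2-1 .
\end{equation*}
A normalized real eigenfunction of $h_\nu$ with eigenvalue $k^2$ equals $c\sqrt{kr}J_\nu(kr)$ on $(0,r_0]$. If $f$ is supported in $B_R$, its coefficient on this eigenfunction is therefore $cF_\alpha(k)$, where
\begin{equation}\label{eq:hankel}
  F_\alpha(k)=\int_0^Rf_\alpha(r)\sqrt{kr}J_\nu(kr)\,dr,
  \qquad \mathbf F(k)=\sum_\alpha i^{-\ell_\alpha}F_\alpha(k)Y_\alpha .
\end{equation}

For large $k$ define $X=X(k)$ by $V(X)=k^2$. By \eqref{eq:profile} we have $2V\le rV'\le CV$ for large $r$, and
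\begin{equation}\label{eq:X}
  X\to\infty,\qquad X=o(k),\qquad V_0(r)\le k^2r^2/X^2\quad\text{for }r\le X .
\end{equation}
Moreover $V\simeq k^2$ and $V'\simeq k^2/X$ on $[X/8,2X]$, and $V\ge4k^2$ on $[2X,\infty)$.

We work in the range
\begin{equation}\label{eq:range}
  k\ \text{large},\qquad 0\le\nu\le2Bk ,
\end{equation}
in which $\nu/r\le k/2$ for $r\ge r_0$. All the estimates are uniform in this range, with constants depending on $V$, $B$ and $r_0$. Set $Q=k^2-V_0-\nu^2/r^2$ and
\begin{equation*}
  \Phi_\nu(k)=kr_0+\int_{r_0}^\infty\Big\{Q_+^{1/2}+k-\big(k^2-\nu^2/r^2\big)^{1/2}\Big\}dr,
  \qquad
  \Phi(k)=\Phi_0(k)=\int_0^X\sqrt{k^2-V_0}\,dr .
\end{equation*}
Note that $\Phi'(k)=k\tau(k^2)\ge X$.

\begin{lemma}\label{lem:phase}
  In the range \eqref{eq:range}, for $0\le j\le3$,
  \begin{equation*}
    |\Phi^{(j)}(k)|\lesssim Xk^{1-j},
    \qquad
    |\Phi_\nu^{(j)}(k)-\Phi^{(j)}(k)|\lesssim\nu^2k^{-1-j}X^{-1}.
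  \end{equation*}
\end{lemma}

\begin{proof}
  Let $k$ vary near a fixed $\kb$, and put $\bar X=X(\kb)$, $\mu=\nu^2$. It is enough to prove the first bound together with $|\partial_k^j\partial_\mu\Phi_\nu|\lesssim k^{-1-j}X^{-1}$. We split the integral by a smooth cutoff $\theta(r/\bar X)$, with $\theta=1$ on $[0,1/4]$ and $\theta=0$ on $[1/2,\infty)$.

  In the inner part $Q\simeq k^2$, and the $k$--derivatives of the integrand are $O(k^{1-j})$. Its $\mu$--derivative is $-\frac12r^{-2}[Q^{-1/2}-(Q+V_0)^{-1/2}]$. By \eqref{eq:X}, the $k$--derivatives of this expression are $O(r^{-2}V_0k^{-3-j})=O(X^{-2}k^{-1-j})$. Integration over $r\le\bar X/2$ gives both bounds.

  In the outer part, the term $k-(k^2-\mu/r^2)^{1/2}$ vanishes for $\mu=0$ and satisfies the second bound by direct computation. In the remaining term we substitute $s=(V+\mu/r^2)/\kb^2$. This is a function of $r/\bar X\in[1/8,2]$ with bounded derivatives of all orders and first derivative bounded below. The term becomes
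  \begin{equation*}
    \kb\bar X\int_0^\infty t^{1/2}\rho\Big(\frac{k^2}{\kb^2}-t,\frac{\mu}{\kb^2\bar X^2}\Big)dt ,
  \end{equation*}
  where $\rho(s,\cdot)=0$ for $s\le0$ and all derivatives of $\rho$ are uniformly bounded for $s\le2$. Thus $\partial_k$ gains a factor $k^{-1}$, and $\partial_\mu$ a factor $(kX)^{-2}$.
\end{proof}

From $\Phi'=k\tau(k^2)$ and Lemma \ref{lem:phase} we get
\begin{equation}\label{eq:kappa}
  \kappa(k^2)=1-\frac{k\Phi''(k)}{\Phi'(k)},
  \qquad
  |\kappa(k^2)|+|k\partial_k\kappa(k^2)|\lesssim1 .
\end{equation}

We recall two classical facts on WKB approximations. For a real function $u$ and $Q>0$, put $Z[u]=Q^{1/4}u-iQ^{-1/4}u'$.

\smallskip
(LG) \cite[Ch.~6, Theorem 2.2]{Olver}. Let $Q>0$ on an interval $I$, let $S'=\sqrt Q$, and assume
\begin{equation*}
  \epsilon=\sup_I\frac{|Q'|}{Q^{3/2}}+\int_I\Big(\frac{|Q''|}{Q^{3/2}}+\frac{|Q'|^2}{Q^{5/2}}+\frac{|g|}{Q^{1/2}}\Big)\le1 .
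\end{equation*}
Then every real solution of $u''+(Q+g)u=0$ satisfies $Z[u]=ae^{iS}(1+O(\epsilon))$ on $I$, for some $a\in\mathbb C$.

\smallskip
(TP) \cite[Ch.~11, Theorem 3.1]{Olver}. Let $q,g$ range over a bounded subset of $C^\infty([\frac12,2])$, with $q'\ge c$, $q(\frac12)\le-c$ and $q(2)\ge c$ for some $c>0$. Let $y_0$ be the zero of $q$. Let $v$ be a real solution of $h^2v''=(q+h^2g)v$ with $v(2)v'(2)<0$, for small $h>0$. Then, after multiplying $v$ by a constant, we have $|v|\lesssim|q|^{-1/4}$, and for each $\epsilon>0$
\begin{equation*}
  |q|^{1/4}v-ih|q|^{-1/4}v'=\exp\Big(\frac{i\pi}4-\frac ih\int_y^{y_0}|q|^{1/2}\Big)+O_\epsilon(h),
  \qquad y\le y_0-\epsilon,
\end{equation*}
while $v,v'$ are exponentially small in $1/h$ for $y\ge y_0+\epsilon$. (The sign condition at $y=2$ forces the coefficient of the solution of type $\mathrm{Bi}$ to be exponentially small. The rest is the asymptotics of $\mathrm{Ai}$.)

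\begin{lemma}\label{lem:wkb}
  In the range \eqref{eq:range}, the eigenvalues $k_m^2$ of $h_\nu$ can be labelled by consecutive integers $m$ in such a way that, as $k_m\to\infty$,
  \begin{equation}\label{eq:BS}
    \Phi_\nu(k_m)=\pi\Big(m+\frac{\nu+1}2\Big)+O(k_m^{-1}),
    \qquad
    c_m^2=\frac{\pi}{\Phi'(k_m)}(1+o(1)).
  \end{equation}
\end{lemma}

\begin{proof}
  The equation is $u''+(Q+\frac1{4r^2})u=0$. Let $u$ be the solution equal to $\sqrt{kr}J_\nu(kr)$ on $(0,r_0]$, and let
  \begin{equation*}
    S(r)=kr_0+\int_{r_0}^\infty\big(k-\sqrt{k^2-\nu^2/t^2}\big)dt+\int_{r_0}^r\sqrt Q .
  \end{equation*}
  We first apply (LG) on $[r_0,\infty)$ to the Bessel equation, that is with $V_0$ omitted, and identify $a$ from
  $\sqrt zJ_\nu(z)=\sqrt{2/\pi}\cos(z-\frac{\pi\nu}2-\frac\pi4)+o(1)$ as $z\to\infty$.
  Then we apply (LG) to the full equation on $[r_0,X/2]$. In both cases $Q\simeq k^2$ and $|Q^{(j)}|\lesssim k^2r^{-j}$, so that $\epsilon=O(1/k)$. We obtain
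  \begin{equation}\label{eq:Zu}
    Z[u]=\sqrt{2k/\pi}\;e^{i(S-\pi\nu/2-\pi/4)}(1+O(k^{-1}))\qquad\text{on }[r_0,X/2].
  \end{equation}

  Let $v$ be a real solution which is $L^2$ at infinity. Since $Q+\frac1{4r^2}\le-2k^2$ for $r\ge2X$, we have $vv'<0$ there, and
  \begin{equation}\label{eq:tail}
    2k^2\int_{2X}^\infty v^2\le|v(2X)v'(2X)| .
  \end{equation}
  Thus (TP) applies with $y=r/X$, $h=(kX)^{-1}$ and $q=-Q/k^2$. The value of $S$ at the turning point is $\Phi_\nu$. Using (LG) again, we can normalize $v$ so that
  \begin{equation}\label{eq:Zv}
    Z[v]=e^{i(S-\Phi_\nu+\pi/4)}(1+O(k^{-1}))\qquad\text{on }[r_0,X/2].
  \end{equation}

  Hence $\arg Z[u]-\arg Z[v]$ at $r_0$, taken modulo $\pi$, has a determination $\omega(k)$ which is continuous in $k$ and equals $\Phi_\nu(k)-\frac\pi2(\nu+1)+O(1/k)$. The number $k^2$ is an eigenvalue exactly when $\omega(k)\in\pi\Z$. By the monotonicity of Pr\"ufer angles in the spectral parameter, $\omega$ crosses each multiple of $\pi$ only upwards, hence only once. Since $\Phi_\nu'\simeq X$, this proves the first formula.

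  At an eigenvalue $u$ is a multiple of $v$, and $c_m^{-2}=\|u\|^2$. By Lommel's formula and \eqref{eq:Zu},
  \begin{equation*}
    \int_0^{r_0}u^2=\tfrac12kr_0^2\big[J_\nu'(z)^2+(1-\nu^2/z^2)J_\nu(z)^2\big]_{z=kr_0}=O(1).
  \end{equation*}
  The points within distance $\epsilon X$ of the turning point contribute $O(k\int|Q|^{-1/2})=O(\sqrt\epsilon X)$. The points to their right contribute $o(1)$, by (TP) and \eqref{eq:tail}. On the remaining interval $u^2$ equals $\frac{2k}\pi Q^{-1/2}[\cos^2(S+\mathrm{const})+o(1)]$, and an integration by parts replaces $\cos^2$ with $\frac12$. As $\epsilon$ is arbitrary,
  \begin{equation*}
    \|u\|^2=\frac k\pi\int_{\{r>r_0,\;Q>0\}}Q^{-1/2}dr+o(X)=\frac{\Phi_\nu'(k)}\pi+o(X)=\frac{\Phi'(k)}\pi+o(X).\qedhere
  \end{equation*}
\end{proof}

\subsection{The spectrum in a window}

Given $\kb$ large and $\nu\le B\kb$, we introduce the arithmetic progression
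\begin{equation*}
  \sigma_m=\frac{\pi(m+\frac{\nu+1}2)-\Phi_\nu(\kb)}{\Phi_\nu'(\kb)},
  \qquad\text{of step}\qquad
  \delta=\frac{\pi}{\Phi_\nu'(\kb)}\simeq\frac1{X(\kb)} .
\end{equation*}

\begin{lemma}\label{lem:window}
  Fix $A>0$. As $\kb\to\infty$, uniformly for $\nu\le B\kb$ and $\min(|\sigma_m|,|k_m-\kb|)\le A$,
  \begin{equation*}
    k_m=\kb+\sigma_m+O(\kb^{-1}),
    \qquad
    k_m^2=\kb^2+2\kb\sigma_m+\kappa(\kb^2)\sigma_m^2+O(X^{-1}),
    \qquad
    c_m^2=\delta(1+o(1)).
  \end{equation*}
\end{lemma}

\begin{proof}
  Put $t=k_m-\kb$, which is bounded. We expand $\Phi_\nu$ at $\kb$ in \eqref{eq:BS} and divide by $\Phi_\nu'(\kb)$. By Lemma \ref{lem:phase}, $\Phi_\nu''/\Phi_\nu'=O(1/\kb)$ and
  \begin{equation*}
    t=\sigma_m-\frac{\Phi_\nu''(\kb)}{2\Phi_\nu'(\kb)}\sigma_m^2+O\Big(\frac1{\kb X}\Big).
  \end{equation*}
  We insert this in $k_m^2=\kb^2+2\kb t+t^2$. The coefficient of $\sigma_m^2$ is $1-\kb\Phi_\nu''/\Phi_\nu'$, which equals $\kappa(\kb^2)+O(X^{-2})$ by Lemma \ref{lem:phase} and \eqref{eq:kappa}. The last claim follows from \eqref{eq:BS}, since $\Phi'(k_m)/\Phi_\nu'(\kb)\to1$.
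\end{proof}

The number of classical periods contained in $[0,T]$ is
\begin{equation*}
  M(k)=\frac{T}{\tau(k^2)}=\frac{Tk}{\Phi'(k)}\simeq\frac kX\to\infty .
\end{equation*}
We call $k$ \emph{resonant} if $M(k)$ is an integer.

\begin{lemma}\label{lem:res}
  There is a sequence of resonant $\kb_j\to\infty$ such that $|\kappa(\kb_j^2)|\to\kappa_*$. Moreover, let $L_j=o(X(\kb_j))$. Then there are numbers $\zeta_j$ with $|\zeta_j|=1$ such that, for every fixed $A$,
  \begin{equation}\label{eq:revival}
    e^{-iTk_m^2}=\zeta_j\exp\big(-iT\kappa(\kb_j^2)(k_m-\kb_j)^2\big)+o(1),
  \end{equation}
  uniformly for $|k_m-\kb_j|\le A$ and for even degrees $\ell\le L_j$.
\end{lemma}

\begin{proof}
  Let $g(t)=\log M(e^t)$. By \eqref{eq:kappa}, $g'(t)=\kappa(e^{2t})$ and $g''$ is bounded. Given a large $k$, let $\kb\ge k$ be the first resonant value. On $I=[\log k,\log\kb]$ the function $g$ oscillates by $O(1/M)$, where $M=M(k)$. If $|I|\le M^{-1/2}$, the values of $g'$ at the two endpoints differ by $O(M^{-1/2})$. If $|I|>M^{-1/2}$, Taylor's formula on subintervals of length $M^{-1/2}$ shows that both values are $O(M^{-1/2})$. In either case $\kappa(\kb^2)-\kappa(k^2)\to0$ as $k\to\infty$, and the first claim follows.

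  Now let $\kb=\kb_j$ and let $\ell\le L_j$ be even. We have $\frac{\nu+1}2=\frac\ell2+\frac n4$. Hence Lemmas \ref{lem:phase} and \ref{lem:wkb} give
  \begin{equation*}
    \Phi(k_m)\in\pi\Z+\frac{\pi n}4+O\Big(\frac1{\kb}+\frac{\nu^2}{\kb X}\Big),
  \end{equation*}
  and the error is $o(X/\kb)$. We repeat the proof of Lemma \ref{lem:window} with $\Phi$ in place of $\Phi_\nu$. This yields
  \begin{equation*}
    k_m=\kb+s+o(1),\qquad k_m^2=\kb^2+2\kb s+\kappa(\kb^2)s^2+o(1),
  \end{equation*}
  where $s$ belongs to a progression of step $\pi/\Phi'(\kb)$ which does not depend on $\ell$. On this progression $e^{-2iT\kb s}$ is constant, because $2T\kb\pi/\Phi'(\kb)=2\pi M(\kb)\in2\pi\Z$.
\end{proof}

\subsection{The upper bound in Theorem \ref{the:ess}}\label{sub:upper}

Fix a real $\psi\in C_c^\infty(-1,1)$ with $\int\psi^2=1$, and put $\psi_A(s)=A^{-1/2}\psi(s/A)$. Let $A\ge1$ and $\Lambda\ge4A$. We define
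\begin{equation*}
  I_\alpha=[\max(\Lambda,\nu_\alpha/B),\infty),
  \qquad
  w_\alpha(k)=\int_{I_\alpha}\psi_A(k-\kb)^2d\kb\in[0,1],
  \qquad
  \mathcal W=\bigoplus_\alpha w_\alpha\big(\sqrt{h_{\nu_\alpha}}\big).
\end{equation*}
If $w_\alpha(k)\ne1$, then $k\le2\Lambda$ or $k\le2\nu_\alpha/B$. Only finitely many eigenfunctions of $H_0$ satisfy the first condition. If $\varphi$ is a combination of eigenfunctions of $h_\nu$ satisfying the second one, Hardy's inequality gives
\begin{equation*}
  \frac{\nu^2}{R^2}\|\varphi\|_{L^2(0,R)}^2\le\nu^2\|\varphi/r\|^2\le(h_\nu\varphi,\varphi)\le\frac{4\nu^2}{B^2}\|\varphi\|^2 .
\end{equation*}
Therefore
\begin{equation}\label{eq:evan}
  \|U_0(1-\mathcal W)\one{B_R}\|_{\ess}\le2R/B .
\end{equation}

Let $f,g$ be unit vectors supported in $B_R$ and $B_{R'}$, with transforms $F_\alpha,G_\alpha$ as in \eqref{eq:hankel}. For each $\alpha$ and $\kb\in I_\alpha$ put
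\begin{equation*}
  a(s)=\psi_A(s)F_\alpha(\kb+s),\qquad b(s)=\psi_A(s)G_\alpha(\kb+s).
\end{equation*}
Then
\begin{equation}\label{eq:sum}
  (U_0\mathcal Wf,g)=\sum_\alpha\int_{I_\alpha}\Sigma_\alpha(\kb)\,d\kb,
  \qquad
  \Sigma_\alpha(\kb)=\sum_mc_m^2e^{-iTk_m^2}(a\overline b)(k_m-\kb).
\end{equation}
Below, $o(1)$ denotes a quantity which tends to zero as $\Lambda\to\infty$, for fixed $A$ and $B$, uniformly in $\alpha$, $\kb$, $f$ and $g$.

Write $\kappa=\kappa(\kb^2)$ and $p(s)=e^{-iT\kappa s^2}a(s)\overline{b(s)}$. The norms $\|a\overline b\|_{W^{1,\infty}}$ and $\|p\|_{W^{2,1}}$ are at most $C_A\|a\|_{H^2}\|b\|_{H^2}$, and $\Sigma_\alpha$ has $O(A/\delta)$ terms. Hence, by Lemma \ref{lem:window},
\begin{equation*}
  \Sigma_\alpha(\kb)=e^{-iT\kb^2}\,\delta\sum_me^{-2iT\kb\sigma_m}p(\sigma_m)+o(1)\|a\|_{H^2}\|b\|_{H^2}.
\end{equation*}
By Poisson's formula, $\delta\sum_m e^{-2iT\kb\sigma_m}p(\sigma_m)$ is a sum, with unimodular coefficients, of the integrals
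\begin{equation}\label{eq:alias}
  \int e^{-i\beta s}p(s)\,ds,\qquad \beta\in2T\kb+\frac{2\pi}\delta\Z .
\end{equation}
We keep one value of $\beta$ of least modulus. After two integrations by parts, all the others contribute $O(\delta^2\|p''\|_{L^1})$ in total. Since $\delta\to0$, they can be absorbed in the error.

By Plancherel's theorem, the remaining integral is the scalar product of a translate of $e^{iT\kappa\partial_x^2}\check a$ with $\check b$. Fix $\eta>0$ and an integer $j\ge1$, and put $R_\eta=(1+\eta)R$, $R'_\eta=(1+\eta)R'$. We split $\check a$ at $|x|=R_\eta$ and $\check b$ at $|x|=R_\eta'$. Using \eqref{eq:free} and $\|\check a\|_{L^2(|x|>R_\eta)}\le R_\eta^{-j}\|a^{(j)}\|$, we obtain
\begin{equation}\label{eq:onewindow}
  \Big|\int e^{-i\beta s}p\,ds\Big|\le\gamma_\Lambda\|a\|\|b\|
  +R_\eta^{-j}\|a^{(j)}\|\|b\|+(R_\eta')^{-j}\|a\|\|b^{(j)}\| ,
\end{equation}
where
\begin{equation*}
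  \gamma_\Lambda=\sup_{k\ge\Lambda}\gamma\Big(\frac{R_\eta R_\eta'}{2T|\kappa(k^2)|}\Big)
  \longrightarrow\gamma\Big(\frac{R_\eta R_\eta'}{2T\kappa_*}\Big)\qquad\text{as }\Lambda\to\infty .
\end{equation*}

It remains to sum over the windows. We have $\|\psi_A^{(i)}\|=C_iA^{-i}$. Thus Leibniz' rule, Fubini's theorem and Lemma \ref{lem:band} give
\begin{equation*}
  \sum_\alpha\int_{I_\alpha}\|a\|^2d\kb\le1,
  \qquad
  \Big(\sum_\alpha\int_{I_\alpha}\|a^{(i)}\|^2d\kb\Big)^{1/2}\le R^i+\frac{C_{i,R}}A,\quad i\ge1,
\end{equation*}
and the same holds for $b$ with $R'$ in place of $R$. By Cauchy--Schwarz in \eqref{eq:sum},
\begin{equation*}
  \|\one{B_{R'}}U_0\mathcal W\one{B_R}\|\le\gamma_\Lambda+2(1+\eta)^{-j}+\frac{C_{j,R,R'}}A+o(1).
\end{equation*}
We combine this with \eqref{eq:evan} and Lemma \ref{lem:compact}, and let $\Lambda\to\infty$:
\begin{equation*}
  \|\one{B_{R'}}U\one{B_R}\|_{\ess}\le\gamma\Big(\frac{R_\eta R_\eta'}{2T\kappa_*}\Big)+2(1+\eta)^{-j}+\frac{C_{j,R,R'}}A+\frac{2R}B .
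\end{equation*}
The left side does not depend on the auxiliary parameters. Letting $A,B\to\infty$, then $j\to\infty$, then $\eta\to0$, we obtain the inequality $\le$ in \eqref{eq:ess}.

\subsection{The lower bound in Theorem \ref{the:ess}}\label{sub:lower}

Let $\kb_j$ be as in Lemma \ref{lem:res}. Passing to a subsequence, we may assume that $\kappa(\kb_j^2)\to\kappa_\infty=\pm\kappa_*$. We work with radial functions, so that $\nu=\frac n2-1$, and we put $\vartheta=\frac{\pi\nu}2+\frac\pi4$. Given $\varphi\in C_c^\infty(-R,R)$, let $f_j$ be the radial function with component
\begin{equation*}
  e^{i(\kb_jr-\vartheta)}\varphi(r)+e^{-i(\kb_jr-\vartheta)}\varphi(-r),\qquad r>0 .
\end{equation*}
Recall that $\sqrt zJ_\nu(z)=\sqrt{2/\pi}\cos(z-\vartheta)+O(\langle z\rangle^{-1})$. By the Riemann--Lebesgue lemma, $f_j\rightharpoonup0$ and $\|f_j\|\to\|\varphi\|$, and the transform \eqref{eq:hankel} of $f_j$ satisfies $F_j(\kb_j+s)\to\widehat\varphi(s)$ locally uniformly.

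By Lemma \ref{lem:window}, the eigenfunctions with $|k_m-\kb_j|\le A$ carry a part of $\|f_j\|^2$ which tends to $\int_{-A}^A|\widehat\varphi|^2$. Hence the remaining part tends to $\int_{|s|>A}|\widehat\varphi|^2$, which is small for large $A$.

Define $g_j$ in the same way from $\widetilde\varphi\in C_c^\infty(-R',R')$. By \eqref{eq:revival} and the convergence of Riemann sums,
\begin{equation*}
  \overline{\zeta_j}\,(U_0f_j,g_j)\longrightarrow\int e^{-iT\kappa_\infty s^2}\widehat\varphi(s)\,\overline{\widehat{\widetilde\varphi}(s)}\,ds
  =(e^{iT\kappa_\infty\partial_x^2}\varphi,\widetilde\varphi).
\end{equation*}
Since $f_j\rightharpoonup0$, the limit does not change if we add a compact operator to $U_0$. We take the supremum over unit vectors $\varphi,\widetilde\varphi$. It is given by \eqref{eq:free} if $\kappa_*>0$, and it equals $1$ if $\kappa_*=0$. This proves Theorem \ref{the:ess} for $n\ge2$.

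\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{the:AB}}

This argument uses only Theorem \ref{the:ess} and is valid for all $n\ge1$. Write $S_\rho=\one{B_\rho}U\one{B_\rho}$.

Clearly (i) implies (ii). If $\kappa_*=0$, then $\|S_R\|=1$ for every $R$. Hence there are unit vectors $f_j$ supported in $B_R$ with $\|Uf_j\|_{L^2(B_R^c)}\to0$. Thus (ii) implies (iii).

Assume now $\kappa_*>0$, so that $\|S_\rho\|_{\ess}<1$ for all $\rho$. From here we follow the finite propagation speed argument of \cite{DF}, which needs only this strict inequality in place of compactness. Let
\begin{equation*}
  \mathcal N_\rho=\{f\in L^2:\ \spt f\subset B_\rho,\ \spt Uf\subset B_\rho\}.
\end{equation*}
The operator $S_\rho$ is isometric on $\mathcal N_\rho$, so $\mathcal N_\rho$ has finite dimension.

Suppose that $\|S_R\|=1$ for some $R$. Then $1$ is an isolated eigenvalue of $S_R^*S_R$, and $\mathcal N_R\ne\{0\}$. The dimension of $\mathcal N_\rho$ is a nondecreasing, integer valued function of $\rho$. Hence there are $\rho\ge R$ and $\epsilon>0$ with $\mathcal N_{\rho+\epsilon}=\mathcal N_\rho\ne\{0\}$.

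Choose $b$ with $H+b\ge0$. The operators $\cos(s\sqrt{H+b})$ commute with $U$ and enlarge supports by at most $|s|$; see \cite{Remling}. For $|s|\le\epsilon$ they therefore map $\mathcal N_\rho$ into itself. They are selfadjoint and commute with each other, so they have a common eigenvector $f\in\mathcal N_\rho$, with eigenvalues $c(s)$. Every eigenvalue $\lambda$ of $H$ which occurs in the expansion of $f$ satisfies $\cos(s\sqrt{\lambda+b})=c(s)$ for $|s|\le\epsilon$, and this determines $\lambda$. Thus $f$ is a compactly supported eigenfunction of $H$, which is impossible by unique continuation \cite[Theorem XIII.57]{RS}.

We conclude that $\|S_R\|<1$ for all $R$. If $E\cup F\subset B_R$ and $f=u(0)$, then
\begin{equation}\label{eq:final}
  \|f\|=\|Uf\|\le\|S_R\|\|f\|+\|f\|_{L^2(E^c)}+\|Uf\|_{L^2(F^c)} .
\end{equation}
This is \eqref{eq:AB} with $C=(1-\|S_R\|)^{-1}$. \qed

\subsection{Proof of Theorem \ref{the:fail}}\label{sub:fail}

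Let $n\ge2$. Let $k=\kb_j$ be the resonant values of Lemma \ref{lem:res}, and put
\begin{equation*}
  X=X(k),\qquad w=X^{-1/2},\qquad \theta=X^{-1+1/(4n)} .
\end{equation*}
We construct a quasimode of very small support, close to the turning sphere $|x|=X$.

Fix $0\ne a\in C_c^\infty(1,2)$. Let $Y$ be an even smooth function on the sphere, supported in two antipodal caps of radius $\theta$, with $\|Y\|=1$ and $\|\Delta_{S^{n-1}}Y\|\lesssim\theta^{-2}$. Let $f_j$ be the normalized multiple of
\begin{equation*}
  r^{-(n-1)/2}\,a\Big(\frac{X-r}w\Big)e^{iS(r)}\,Y(\omega),\qquad S'=\sqrt{k^2-V}.
\end{equation*}
Then $f_j\rightharpoonup0$ and
\begin{equation}\label{eq:measure}
  |\spt f_j|\lesssim w(X\theta)^{n-1}\le X^{-1/4}.
\end{equation}
On the support we have $k^2-V\simeq k^2w/X$. Hence $S'\simeq kX^{-3/4}$ and $|S''|=V'/(2S')\simeq kX^{-1/4}$. Since $X=o(k)$,
\begin{equation}\label{eq:quasi}
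  \|(H_0-k^2)f_j\|\lesssim w^{-2}+\frac{\sup S'}w+\sup|S''|+(X\theta)^{-2}\lesssim X+kX^{-1/4}=o(k).
\end{equation}

Fix $\eta\in(0,1)$ and expand $f_j$ in eigenfunctions of $H_0$. Only even degrees $\ell$ occur. The part with $\ell>L_j=X^{1-1/(8n)}$ has norm $O((\theta L_j)^{-2})=o(1)$. By \eqref{eq:quasi}, the part with $|k_m-k|>\eta$ also has norm $o(1)$. On the remaining part, \eqref{eq:revival} gives $e^{-iTk_m^2}=\zeta_j+O(\eta^2)+o(1)$. As $\eta$ is arbitrary, $\|U_0f_j-\zeta_jf_j\|\to0$, and by Lemma \ref{lem:compact}
\begin{equation*}
  \|Uf_j-\zeta_jf_j\|\to0 .
\end{equation*}
By \eqref{eq:measure} we can pass to a subsequence with $\sum_j|\spt f_j|<\epsilon$. The set $E=\bigcup_j\spt f_j$ is closed, since the supports escape to infinity, and it has the required properties. \qed

\subsection{Proof of Corollary \ref{cor:control}}

For given $E,F$, controllability means that the map $(h_0,h_1)\mapsto Uh_0+h_1$ from $L^2(E^c)\oplus L^2(F^c)$ to $L^2$ is onto. This happens if and only if its adjoint $z\mapsto(\one{E^c}U^*z,\one{F^c}z)$ is bounded below. With $z=u(T)$, the latter is \eqref{eq:AB}. \qed

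\section{Potentials on the line and examples}\label{sec:line}

We now prove Theorems \ref{the:ess} and \ref{the:fail} for $n=1$. The new feature is that $V$ need not be even, so that the waves moving in the two directions are coupled.

Let $X_\pm$ and $\Phi_\pm$ be the quantities $X$ and $\Phi$ of the profiles $V_0(\pm r)$. Put $X=X_++X_-$ and $\Phi=\Phi_++\Phi_-$. Then $\Phi'=k\tau(k^2)\simeq X$, and the first bound of Lemma \ref{lem:phase} and \eqref{eq:kappa} remain valid.

We apply \eqref{eq:Zv} on each half line, with $\nu=0$ and without the term $\frac1{4r^2}$. On $[-r_0,r_0]$, the solutions decaying at $\pm\infty$ are then multiples of $\cos(\pm kx-\Phi_\pm+\frac\pi4+O(1/k))$. The proof of Lemma \ref{lem:wkb} shows that the normalized eigenfunctions $\phi_m$ equal $c_m\sqrt{2/\pi}\cos(k_mx+\vartheta_m)$ on $[-r_0,r_0]$, where
\begin{equation*}
  \Phi(k_m)=\pi\Big(m+\frac12\Big)+O(k_m^{-1}),
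  \quad
  \vartheta_m=\Phi_-(k_m)-\frac\pi4+O(k_m^{-1}),
  \quad
  c_m^2=\frac{\pi(1+o(1))}{\Phi'(k_m)} .
\end{equation*}
Lemmas \ref{lem:window} and \ref{lem:res} hold with the same proofs, with $\Phi$ in place of $\Phi_\nu$ and no angular index. In a window centered at $\kb$ we also have
\begin{equation}\label{eq:theta}
  \vartheta_m=\Phi_-(\kb)-\frac\pi4+\Phi_-'(\kb)\sigma_m+O(X/\kb).
\end{equation}

For $f$ supported in $B_R$ put $F_\pm(k)=\widehat f(\pm k)$, and define $G_\pm$ likewise from $g$ supported in $B_{R'}$. Then $(f,\phi_m)=c_m(e^{-i\vartheta_m}F_++e^{i\vartheta_m}F_-)(k_m)$, and
\begin{equation}\label{eq:four}
  (f,\phi_m)\overline{(g,\phi_m)}=c_m^2\big[F_+\overline{G_+}+F_-\overline{G_-}
  +e^{2i\vartheta_m}F_-\overline{G_+}+e^{-2i\vartheta_m}F_+\overline{G_-}\big](k_m).
\end{equation}

\emph{Upper bound.} We repeat Section \ref{sub:upper} with the single interval $[\Lambda,\infty)$ in place of the $I_\alpha$; now $1-\mathcal W$ has finite rank. By \eqref{eq:theta}, each of the four terms in \eqref{eq:four} produces one integral of the form \eqref{eq:alias}. The first two have a frequency $\beta_0\equiv2T\kb$, and the last two have frequencies $\beta_\pm\equiv2T\kb\mp2\Phi_-'(\kb)$, modulo $2\pi/\delta=2\Phi'(\kb)$.

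Let $D=\min(\Phi_+'(\kb),\Phi_-'(\kb))$, which tends to infinity. The distance of $2\Phi_-'$ from $2\Phi'\Z$ is $2D$. Hence either $|\beta_0|\ge D$, or both $|\beta_+|\ge D$ and $|\beta_-|\ge D$. An integral with $|\beta|\ge D$ is $O(D^{-1}\|p'\|_{L^1})$ and can be absorbed in the error. Thus in each window only the first two terms, or only the last two, remain.

In both cases each of $F_+,F_-,G_+,G_-$ occurs exactly once. By Cauchy--Schwarz, \eqref{eq:onewindow} holds for their sum, with the $\mathbb C^2$--valued functions $a=\psi_A\cdot(F_+,F_-)(\kb+\cdot)$ and $b=\psi_A\cdot(G_+,G_-)(\kb+\cdot)$. The rest of the proof is unchanged.

\emph{Lower bound.} In Section \ref{sub:lower} we take $f_j=e^{i\kb_jx}\varphi$ and $g_j=e^{i\kb_jx}\widetilde\varphi$. Then $F_+(\kb_j+s)=\widehat\varphi(s)$, while $F_-(\kb_j+s)\to0$ locally uniformly, and similarly for $G_\pm$. Only the first term of \eqref{eq:four} survives, and we conclude as before. This completes the proof of Theorem \ref{the:ess}.

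\emph{Sets of finite measure.} In Section \ref{sub:fail} we take $f_j$ proportional to $a((X_+-x)/w)e^{iS(x)}$, with $w=X_+^{-1/2}$. The support has measure at most $w$, and \eqref{eq:quasi} holds with $X_+$ in place of $X$. This proves Theorem \ref{the:fail}. \qed

\bigskip
We close with the examples announced in the Introduction.

\begin{example}[Regular growth]\label{ex:regular}
  Assume \textbf{(S)} and $rV'(r)/V(r)\to p\ge2$, on both half lines if $n=1$. For each profile, $V_0(Xy)/k^2$ tends to $y^p$ and is bounded by $y^2$ for $0<y<1$. By dominated convergence,
  \begin{equation*}
    \tau(k^2)\sim\frac Xk\int_0^1\frac{dy}{\sqrt{1-y^p}} .
  \end{equation*}
  Moreover $X(sk)/X(k)\to s^{2/p}$ for every $s>0$. Hence the function $g(t)=\log M(e^t)$ satisfies $g(t+h)-g(t)\to(1-2/p)h$ for every $h$. Since $g''$ is bounded, $\kappa=g'\to1-2/p$.

  Thus the inequality on compact sets holds if and only if $p>2$. For the quartic oscillator the effective time is $T/2$, and in every dimension
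  \begin{equation*}
    \big\|\one{B_{R'}}e^{-iT(-\Delta+|x|^4)}\one{B_R}\big\|_{\ess}=\gamma(RR'/T).
  \end{equation*}
\end{example}

\begin{example}[Quartic growth without the inequality]\label{ex:osc}
  Let $\omega$ be large, let $\epsilon=\omega^{-5/4}$, and let $V$ be the inverse function of
  \begin{equation*}
    \varrho(\lambda)=\lambda^{1/4}\big(1+\epsilon\cos(\omega\log\lambda)\big),\qquad\lambda>0 .
  \end{equation*}
  We have $\lambda\varrho'/\varrho=\frac14+O(\omega^{-1/4})$. Hence $V\simeq r^4$ and $3\le rV'/V\le5$, and $V$ is a superquadratic profile. Let $z=\frac14+i\omega$ and let $\mathrm B$ be Euler's Beta function. From $\tau(\lambda)=\int_0^\lambda\varrho'(s)(\lambda-s)^{-1/2}ds$ we compute
  \begin{equation*}
    \lambda^{5/4}\tau'(\lambda)=-\tfrac1{16}\mathrm B(\tfrac14,\tfrac12)
    +\epsilon\operatorname{Re}\big[z(z-\tfrac12)\mathrm B(z,\tfrac12)\lambda^{i\omega}\big].
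  \end{equation*}
  By Stirling's formula, the amplitude of the second term is asymptotic to $\sqrt\pi\,\omega^{1/4}$. For large $\omega$, therefore, $\tau'$ vanishes at arbitrarily high energies and $\kappa_*=0$. For the potential $V(|x|)$, inequality \eqref{eq:AB} fails at every time and for every ball centered at the origin.
\end{example}

\begin{example}[Separable potentials]\label{ex:sep}
  Let $H=H_1\otimes I+I\otimes H_2$ on $L^2(\R^{n_1}\times\R^{n_2})$. Assume that $H_1$ satisfies \textbf{(S)} with $\kappa_*>0$, and let $H_2$ be any selfadjoint operator. The propagator localized to $B_R\times\R^{n_2}$ has the same norm as $\one{B_R}e^{-iTH_1}\one{B_R}$, which is less than $1$. By \eqref{eq:final}, inequality \eqref{eq:AB} holds for all $T>0$ and all $E,F\subset B_R\times\R^{n_2}$. This applies for instance to $-\Delta+x_1^4+\dots+x_n^4$.
\end{example}

\end{document}
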